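\documentclass[a4paper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}{Conjecture}

\let\rho=\varrho

\begin{document}

\title{Oriented graphs in which every arc reversal increases the number of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ádám conjectured in 1964 that every digraph with a directed cycle has an arc whose reversal decreases the number of directed cycles. The known counterexamples rely on parallel arcs.
Using a colouring obstruction that forces cycles to miss a vertex, we disprove the conjecture for oriented graphs. For each $k\ge 2$, we construct a strongly $k$-connected bipartite oriented graph in which reversing any nonempty set of fewer than $k$ arcs increases the number of directed cycles. One of our counterexamples has $642$ vertices.

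We also construct counterexamples with arbitrarily large directed girth in which every vertex has indegree and outdegree $3$. They triangulate the Klein bottle.
\end{abstract}

\medskip

{\bf Classification:} 05C20, 05C30, 05C38

\section{Introduction}

Every oriented graph can be made acyclic by reversing some of its arcs, and it is natural to expect that this can be done one arc at a time, with fewer cycles after each step. This article shows that even the first step may be impossible.
Our digraphs have no loops and no parallel arcs, and all paths and cycles in them are directed. An {\it oriented graph\/} is a digraph without cycles of length two. The {\it directed girth\/} and the {\it circumference\/} are the lengths of a shortest and of a longest cycle, and the number of vertices missed by a longest cycle is the {\it circumference deficit}.

The reversal of an arc $uv$ in an oriented graph destroys one cycle for each path from $v$ to $u$. It creates one cycle for each path from $u$ to $v$ other than the arc itself. We are thus looking for oriented graphs in which, for every arc, the paths of the second kind outnumber those of the first.

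Ádám's conjecture implies that no such graph contains a cycle. We disprove it in Section~\ref{reversal}, where we obtain counterexamples of arbitrarily large connectivity. Section~\ref{regular} gives a second family, whose members are regular of small degree and have large directed girth.

Both families exploit vertices that cycles are forced to miss, because a missed vertex leaves room for a detour through the reversed arc. We force them by an argument resembling one that Máčajová and Mazák \cite{mm} used for cubic graphs: blocks are arranged along a circle, and a cycle missing no vertex would produce an edge-colouring that does not exist. Their obstruction is the lack of a $3$-edge-colouring of a snark. Ours, in Lemma~\ref{lemma1}, is the lack of a $2$-edge-colouring of a triangle. In Section~\ref{regular}, a twist in the circle of blocks takes over this role and yields a linear circumference deficit.

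\section{Arc reversal in oriented graphs}
\label{reversal}

The following conjecture appeared in the proceedings of the 1963 symposium in Smolenice.

\begin{conjecture}[Ádám \cite{adam}]
Every digraph containing a cycle has an arc whose reversal decreases the number of cycles.
\label{conj:adam}
\end{conjecture}

The conjecture holds if some cycle contains a vertex of indegree or outdegree $1$, since one reversal turns this vertex into a source or a sink. In particular, it holds for orientations of subcubic graphs. Reid \cite{reid} verified it for tournaments that are $2$-arc-strong but not $3$-arc-strong, and Jirásek \cite{jirasek92} for digraphs that can be made acyclic by reversing at most three arcs.

If parallel arcs are allowed, the statement is false, as shown by Grinberg \cite{grinberg}, Jirásek \cite{jirasek87, jirasek05} and Thomassen \cite{thomassen}. Thomassen takes a product of two directed cycles in which every reversal increases the circumference, and replaces each arc by many parallel arcs, so that the longest cycles dominate the count. The parallel arcs cannot be removed by subdivision, which creates vertices of indegree $1$. To the best of our knowledge, the conjecture has remained open for digraphs without parallel arcs; see \cite{bjg, bm}. Table~\ref{summary} compares these results with ours.

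\begin{table}[!h]
\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{|l|c|}
\hline
class & Conjecture~\ref{conj:adam}\\\hline
orientations of subcubic graphs & true\\\hline
digraphs made acyclic by at most three reversals & true\\\hline
directed multigraphs & false\\\hline
strongly $k$-connected bipartite oriented graphs & false\ $\star$\\\hline
oriented graphs with all in- and outdegrees $3$ & false\ $\star$\\\hline
tournaments & open\\\hline
\end{tabular}
\end{center}
\caption{The status of Ádám's conjecture; a star indicates a result proved here.}
\label{summary}
\end{table}

We start with an auxiliary digraph $H$. Fix $k\ge 2$. The block $B$ has two sides $B^0$ and $B^1$, each with $k$ vertices, and contains all arcs between the sides in both directions. We call these arcs {\it inner}. The digraph $H$ consists of three copies $B_1$, $B_2$, $B_3$ of $B$ together with all arcs from $B_i^c$ to $B_{i+1}^c$, where $c\in\{0,1\}$ and the subscripts are taken modulo $3$. We call these arcs {\it outer}. An inner arc has {\it weight\/} $2$, an outer arc has weight $1$, and the weight of a path or a cycle is the sum of the weights of its arcs.

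The next lemma provides heaviest cycles that miss any prescribed vertex. Its proof resembles the colouring argument of \cite[Lemma 1]{mm}. Parity obstructions of this kind are also familiar from products of directed cycles \cite{te}.

\begin{lemma}
\label{lemma1}
Every cycle of $H$ has weight at most $\mu=12k-5$. For every vertex $x$ of $H$, there is a cycle of weight $\mu$ that misses $x$ and no other vertex.
\end{lemma}

\begin{proof}
A cycle $C$ of $H$ contains $3j$ outer arcs for some integer $j$, and its weight is $2|V(C)|-3j$. If $j=0$, then $C$ lies in one block and has weight at most $4k$. If $j\ge 2$, then its weight is at most $12k-6$.

Let $j=1$. Regard the three blocks as the vertices of a triangle, and give the edge $B_iB_{i+1}$ the colour $c$ if $C$ goes from $B_i^c$ to $B_{i+1}^c$. The cycle meets each block in one path, which alternates between the sides. If this path covers the block, then its ends lie on different sides, so the two edges of the triangle at this block have different colours. A triangle is not $2$-edge-colourable, hence $C$ misses a vertex. Its weight is therefore at most $2(6k-1)-3=\mu$.

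For the second claim, we may assume that $x\in B_1^1$. Cover $B_1-x$ by a path with both ends in $B_1^0$, cover $B_2$ by a path from $B_2^0$ to $B_2^1$, and cover $B_3$ by a path from $B_3^1$ to $B_3^0$. Three outer arcs join these paths into the required cycle.
\end{proof}

We now turn weights into numbers of cycles, as in the multigraph examples, but without parallel arcs. The arcs of $H$ form six inner and six outer {\it bundles}, each consisting of all arcs from a side $X$ to another side $Y$. Replace each bundle by a set of new vertices, called {\it connectors}, and add all arcs from $X$ to these connectors and all arcs from these connectors to $Y$. We refer to the vertices of $H$ as {\it hubs}. Let $D(s,t)$ be the digraph obtained with $s$ connectors for each outer bundle and $t$ connectors for each inner bundle. It is a bipartite oriented graph.

A {\it lift\/} of a path or a cycle of $H$ arises by replacing each of its arcs by a path of length two through a connector of the corresponding bundle, with all the connectors distinct. The cycles of $D(s,t)$ are exactly the lifts of the cycles of $H$.

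\begin{theorem}
\label{thm:connected}
For each integer $k\ge 2$, there exists a strongly $k$-connected bipartite oriented graph in which the reversal of any nonempty set of fewer than $k$ arcs increases the number of cycles.
\end{theorem}

\begin{proof}
We show that $D=D(s,s^2)$ works for large $s$; all asymptotic notation refers to $s\to\infty$ with $k$ fixed. After the deletion of fewer than $k$ vertices, every side retains a hub and every bundle retains a connector, so the remaining digraph is strongly connected.

A path or a cycle of $H$ with weight $q$ has $(1+o(1))s^q$ lifts, and $O(s^{q-1})$ of them contain a given connector. Let $R$ be a set of arcs of $D$ with $1\le |R|<k$. Every arc is incident with a connector, and $H$ does not depend on $s$. By Lemma~\ref{lemma1}, the reversal of $R$ thus destroys $O(s^{\mu-1})$ cycles. It suffices to show that it creates at least $(1+o(1))s^\mu$ cycles.

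Suppose that $R$ contains an arc $xz$ from a hub $x$ to a connector $z$. Since $|R|<k$, the side of $x$ contains a hub $x'$ with $x'z\notin R$. Take a cycle of $H$ with weight $\mu$ that misses only $x$, and replace its arc $x'y$ leaving $x'$ by the arc $xy$ from the same bundle. This gives a path from $x$ to $x'$ of weight $\mu$. It has $(1+o(1))s^\mu$ lifts that avoid all connectors incident with arcs of $R$. After the reversal, each of these lifts forms a new cycle with the arcs $x'z$ and $zx$.

Otherwise, $R$ contains an arc $zx$ from a connector to a hub. Choose $x'$ in the side of $x$ with $zx'\notin R$. In a cycle of weight $\mu$ that misses only $x$, replace the arc $yx'$ entering $x'$ by $yx$. We obtain a path from $x'$ to $x$ of weight $\mu$, and $(1+o(1))s^\mu$ of its lifts form new cycles with the arcs $xz$ and $zx'$.
\end{proof}

For $k=2$, a closer count shows that the graph $D(5,100)$, which has $642$ vertices, is already a counterexample. Put $s=5$ and $t=100$, and call a cycle {\it typical\/} if it contains three outer connectors and misses exactly one hub. There are six choices for the side of the missed hub, $4t^2$ ways through its block, and $4t^2(t-1)$ ways through each of the other blocks. The number of typical cycles is thus
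$$T=384s^3t^6(t-1)^2>4.7\cdot 10^{20}.$$

Next we bound the number of other cycles. A cycle with $3j>0$ outer connectors passes through each block $j$ times, and $j\le 4$. Given the sides on which these $j$ passages start, the number of ways to choose them, inner connectors included, is at most $p_j$, where $p_2=12t^2+8t+4$, $p_3=8t+4$ and $p_4=4$. Hence there are at most $\sum_{j=2}^4 2^js^{3j}p_j^3/j<5.6\cdot10^{19}$ cycles with $j\ge2$. A block of $H$ contains $14$ paths starting on a given side and $6$ cycles, so $H$ has at most $2\cdot14^3+18<6000$ cycles with $j\le1$. The number of inner arcs of a cycle is even, so a cycle with $j\le 1$ that is not typical has at most six inner connectors. There are therefore fewer than $6000s^3t^6<10^{18}$ such cycles. In total, fewer than $T/8$ cycles are not typical, and each of them has at most $12$ connectors.

There are $60$ arcs entering outer connectors and $1200$ arcs entering inner connectors, and equally many leaving them. By symmetry, an arc at an outer connector lies in fewer than $(3T+12T/8)/60=0.075\,T$ cycles, and an arc at an inner connector in fewer than $(8T+12T/8)/1200<0.075\,T$ cycles. Let the arc join a hub $x$ and a connector $z$. Exactly $T/12$ typical cycles miss $x$. All of them miss $z$ if $z$ is outer, and $99$ per cent of them do if $z$ is inner. The replacement used in the proof of Theorem~\ref{thm:connected} turns these cycles into at least $0.99\,T/12>0.08\,T$ distinct cycles through the reversed arc.

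The hubs have large degree. In Section~\ref{regular} we bring the degree of the underlying graph down to $6$, and we suggest that it cannot be brought down to $4$.

\begin{conjecture}
Conjecture~\ref{conj:adam} holds for all orientations of graphs with maximum degree at most $4$.
\end{conjecture}

\section{Small degree and large circumference deficit}
\label{regular}

The graphs of Theorem~\ref{thm:connected} retain a trace of parallel arcs: they contain large sets of vertices with the same neighbours, and every cycle must squeeze through a few hubs. It is natural to ask whether these features are needed.

\medskip

\noindent {\bf Problem.} Find a counterexample to Conjecture~\ref{conj:adam} in which all indegrees and outdegrees are equal to the same small constant.

\medskip

Theorem~\ref{thm:klein} gives a solution with the constant $3$. Let $m\ge16$, and let $n\ge6$ be even. The infinite digraph $\Gamma$ has as its vertices the pairs $(i,j)\in\mathbb Z\times\mathbb Z_{2m}$ with $i+j$ even; we call $i$ the {\it level\/} and $j$ the {\it position}. From $(i,j)$ there are two {\it short\/} arcs to $(i+1,j\pm1)$ and one {\it long\/} arc to $(i+2,j)$. The map $\varphi(i,j)=(i+n,-j)$ is an automorphism of $\Gamma$, and we define $K(n,m)$ as the quotient of $\Gamma$ by $\varphi$. In other words, we arrange $n/2$ blocks of two levels along a circle and close the circle with a reflection. The result is an orientation of a triangulation of the Klein bottle. It has $mn$ vertices, all indegrees and outdegrees equal to $3$, and directed girth $n/2$.

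For counting, we subdivide the long arc from $(i,j)$ by the {\it midpoint\/} $(i+1,j)$. Every element of $\mathbb Z\times\mathbb Z_{2m}$ is then a vertex or a midpoint. A {\it track\/} is a path in the subdivided $\Gamma$. Each step of a track increases the level by $1$. It changes the position by $-1$, $0$ or $1$ if it starts at a vertex, and by $0$ if it starts at a midpoint. When we represent the positions along a track by integers, consecutive ones will always differ by at most $1$.

Consider two tracks with positions $x$, $y$ at one level and $x'$, $y'$ at the next. The difference of the positions changes by at most $2$. If it is odd, then one of the tracks is at a midpoint, and the difference changes by at most $1$. Hence
\begin{equation}
0<y-x<2m\quad\hbox{implies}\quad 0\le y'-x'\le 2m.
\label{eq:order}
\end{equation}
In particular, disjoint tracks preserve their cyclic order in $\mathbb Z_{2m}$.

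The {\it winding number\/} of a cycle of $K(n,m)$ is the number of its vertices and midpoints at any one level modulo $n$.

\begin{lemma}
\label{lemma:winding}
Every cycle of $K(n,m)$ has winding number $1$ or $2$. In particular, the circumference deficit of $K(n,m)$ is at least $(m-2)n$.
\end{lemma}

\begin{proof}
A cycle with winding number $f$ consists of $f$ disjoint tracks from level $0$ to level $n$. Label its points at level $0$ by $\mathbb Z_f$ in their cyclic order, and send each of them to the next such point along the cycle. This permutation has order $f$. The tracks preserve the cyclic order and $\varphi$ reverses it, so the permutation has the form $q\mapsto q_0-q$. Its order is thus at most $2$.
\end{proof}

We count the cycles of winding number $2$ with a sine weighting, a standard device for non-colliding walks on a circle (compare \cite{hw}). Let $\theta=\pi/(2m)$, and let $\rho$ be the positive solution of $\rho=2\cos\theta+1/\rho$. Then $\theta<0.1$ and $2<\rho<1+\sqrt2$. Put $\omega_i(j)=1$ if $(i,j)$ is a vertex, and $\omega_i(j)=1/\rho$ if it is a midpoint. For every real $\alpha$,
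\begin{equation}
\sum_{y'}\omega_{i+1}(y')\sin\bigl(\theta(y'-\alpha)\bigr)=\rho\,\omega_i(y)\sin\bigl(\theta(y-\alpha)\bigr),
\label{eq:eigen}
\end{equation}
where the sum is over the steps from $(i,y)$ to $(i+1,y')$. Indeed, the left-hand side is $\sin(\theta(y-\alpha))$ multiplied by $2\cos\theta+1/\rho$ at a vertex, and by $1$ at a midpoint. For $x,y\in\mathbb Z_{2m}$, define
$$h_i(x,y)=\omega_i(x)\,\omega_i(y)\,\bigl|\sin\bigl(\theta(y-x)\bigr)\bigr|.$$
This number is positive exactly when $x\ne y$, and it depends on $i$ only through its parity. From now on, $m$ is fixed and $n$ tends to infinity through even values.

\begin{lemma}
\label{lemma:pairs}
There is a constant $\gamma>0$, depending only on $m$, with the following property. If $\ell\in\{1,2\}$, $x\ne y$ and $x^*\ne y^*$, then the number of pairs of disjoint tracks, one from $(\ell,x)$ to $(n,x^*)$ and the other from $(\ell,y)$ to $(n,y^*)$, is
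$$(\gamma+o(1))\,\rho^{2(n-\ell)}\,h_\ell(x,y)\,h_0(x^*,y^*).$$
\end{lemma}

\begin{proof}
Represent $x$ and $y$ by integers with $0<y-x<2m$. By~\eqref{eq:order}, the value $\sin(\theta(y'-x'))$ after one step is nonnegative, and it vanishes exactly when the two tracks meet. Applying~\eqref{eq:eigen} to each track in turn, we get
\begin{equation}
\sum h_{i+1}(x',y')=\rho^2h_i(x,y),
\label{eq:pair}
\end{equation}
where the sum is over the pairs of disjoint steps from $(i,x)$ and $(i,y)$.

Let $M$ be the matrix, indexed by ordered pairs of distinct positions, whose entries count the pairs of disjoint tracks from level $0$ to level $2$. The map $(i,j)\mapsto(2-i,j)$ reverses all steps, so $M$ is symmetric. Both tracks can keep their positions, so the diagonal of $M$ is positive. In two steps, a track can move from $x$ to $x+1$, or to $x-1$, without visiting a third position. Thus either track can move to an adjacent free position while the other keeps its own. Such moves connect all ordered pairs of distinct positions on the circle $\mathbb Z_{2m}$, hence $M$ is irreducible.

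By~\eqref{eq:pair}, the positive vector $h_0$ satisfies $Mh_0=\rho^4h_0$. The Perron--Frobenius theorem shows that $\rho^{-4q}M^q$ converges to $\gamma\,h_0h_0^{\mathsf T}$ as $q\to\infty$, where $\gamma=\|h_0\|^{-2}$. Taking $q=(n-2)/2$ proves the lemma for $\ell=2$. The case $\ell=1$ follows by summing over the first step and using~\eqref{eq:pair}.
\end{proof}

\begin{theorem}
\label{thm:klein}
For every $m\ge16$ and every sufficiently large even $n$, the reversal of any arc of $K(n,m)$ increases the number of cycles. Consequently, Conjecture~\ref{conj:adam} fails for oriented graphs with all indegrees and outdegrees equal to $3$ and arbitrarily large directed girth.
\end{theorem}

\begin{proof}
Let $uv$ be an arc. After a translation and possibly a reflection of the coordinates, we have $u=(0,0)$, and $v=(\ell,e)$ is either $(1,1)$ or $(2,0)$. In the new coordinates, $\varphi(i,j)=(i+n,2\beta-j)$ for some $\beta$. Note that $h_0(2\beta-x,2\beta-y)=h_0(x,y)=h_0(y,x)$. Lemma~\ref{lemma:pairs} involves only finitely many choices of positions, so the error terms below are uniform over all arcs.

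A {\it segment\/} is a track from level $0$ to level $\ell$. For integers $a$, $b$ and a segment $Q$ from $(0,y)$ to $(\ell,y')$, put
$$\tau_{a,b}(Q)=\omega_0(y)\,\omega_\ell(y')\sin\bigl(\theta(y-a)\bigr)\sin\bigl(\theta(y'-b)\bigr).$$
This is well defined, because adding $2m$ to both $y$ and $y'$ changes the signs of both sines. Applying~\eqref{eq:eigen} $\ell$ times, we find that the sum over all segments is
\begin{equation}
\begin{split}
\sum_Q\tau_{a,b}(Q)&=\rho^\ell\sum_{y=0}^{2m-1}\omega_0(y)^2\sin\bigl(\theta(y-a)\bigr)\sin\bigl(\theta(y-b)\bigr)\\
&=N\cos\bigl(\theta(a-b)\bigr),
\end{split}
\label{eq:sum}
\end{equation}
where $N=\rho^\ell(1+\rho^{-2})\,m/2$. For the second equality, write the product of sines as a difference of cosines, and observe that $\cos(\theta(2y-a-b))$ sums to zero over the values of $y$ of either parity. Note that $N>m\ge16$.

First we count the cycles through $uv$. At most $3^n$ of them have winding number $1$. By Lemma~\ref{lemma:winding}, each of the others consists of the arc $uv$, a segment $Q$ from some $(0,y)$ to some $(\ell,y')$ disjoint from this arc, and two disjoint tracks, one from $v$ to $\varphi(0,y)$ and one from $(\ell,y')$ to $\varphi(u)$. For such a segment, the two sines in $\tau_{0,e}(Q)$ have the same sign by~\eqref{eq:order}, so $h_0(0,y)h_\ell(e,y')=\tau_{0,e}(Q)$. Any other segment contains $u$ or $v$ and has $\tau_{0,e}(Q)=0$. Since $\rho^2>3$, Lemma~\ref{lemma:pairs} and~\eqref{eq:sum} show that the reversal of $uv$ destroys at most
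\begin{equation}
(\gamma+o(1))\,\rho^{2(n-\ell)}N
\label{eq:destroyed}
\end{equation}
cycles.

Next we construct paths from $u$ to $v$. We use four pairs of disjoint segments $(A,B)$, where $A$ leads from $(0,a)$ to $v$ and $B$ leads from $u$ to $(\ell,b)$. In all of them, $a\in\{1,2\}$.
\begin{itemize}
\item If $\ell=1$, then $A$ is $(0,a)\to v$, and $B$ is $u\to(1,b)$ with $b\in\{0,-1\}$.
\item If $\ell=2$, then $A$ is $(0,a)\to(1,1)\to v$, and $B$ is $u\to(1,-1)\to(2,b)$ with $b\in\{-1,-2\}$.
\end{itemize}
In both cases $|a-b|\le4$, and the sum of $\omega_0(a)\omega_\ell(b)$ over the four pairs is $(1+1/\rho)^2>2$.

Choose one of these pairs and a segment $Q$ from $(0,y)$ to $(\ell,y')$ disjoint from $A$ and $B$. Then choose disjoint tracks $P_1$ from $(\ell,b)$ to $\varphi(0,y)$ and $P_2$ from $(\ell,y')$ to $\varphi(0,a)$. The concatenation $BP_1QP_2A$ is a path from $u$ to $v$ in $K(n,m)$ that does not use the arc $uv$, and different choices give different paths. By Lemma~\ref{lemma:pairs}, the number of these paths is
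\begin{equation}
(\gamma+o(1))\,\rho^{2(n-\ell)}\sum_{(A,B)}\omega_0(a)\,\omega_\ell(b)\sum_{Q\cap(A\cup B)=\emptyset}|\tau_{a,b}(Q)|.
\label{eq:created}
\end{equation}

It remains to compare the inner sum with~\eqref{eq:sum}. A segment $Q$ containing $(0,a)$ or $(\ell,b)$ has $\tau_{a,b}(Q)=0$. Any other segment meeting $A\cup B$ contains $u$, $v$ or, when $\ell=2$, one of $(1,1)$ and $(1,-1)$. There are at most $36$ such segments. Each of them can be represented with $|y|\le2$ and $|y'|\le2$, and so it has $|\tau_{a,b}(Q)|\le(4\theta)^2<0.16$. The inner sum is therefore at least
$$N\cos(4\theta)-36\cdot0.16\ \ge\ 0.92N-0.36N\ =\ 0.56N.$$
By~\eqref{eq:created}, the reversal of $uv$ creates at least $(1.12\gamma+o(1))\rho^{2(n-\ell)}N$ cycles, which exceeds~\eqref{eq:destroyed} for large $n$.
\end{proof}

\end{document}
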